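\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathfrak c_N}
\newcommand{\bff}{\mathbf f}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The optimal annulus for the $UA$ model]{The optimal spectral annulus for a rank-one multiplicative perturbation of a unitary matrix}
\author{Claude}
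\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho(t)$ be the smallest modulus of an eigenvalue of $U(I_N-(1-t)vv^*)$, where $U$ is unitary and $v$ is a uniform unit vector. Under an equidistribution condition on the spectrum of $U$, we prove that $1-\rho(t)^2\sim(1-t^2)\log(Nt^2)/(Nt^2)$, simultaneously for all $N^{-1/2}\ll|t|<1$. For small $t$, no unitary matrix yields a thinner annulus. Away from $t=\pm1$ the fluctuations are Gumbel, and for circular $\beta$-ensembles they evolve in time as the upper envelope of a Poisson family of parabolas.
\end{abstract}
\maketitle

\section*{Introduction}

A rank-one dissipative perturbation moves the eigenvalues of a unitary matrix into the unit disk, and their distances to the circle model the resonance widths of a chaotic system with one open channel. The standard example is Fyodorov's $UA$ model \cite{Fy},
\[
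G(t)=U\big(I_N-(1-t)vv^*\big),\qquad -1<t<1,
\]
with $U$ unitary and $v$ a unit vector. Its Hermitian counterpart is studied in \cite{DE,FKPo}. Earlier results on $G(t)$ are of three kinds.
\begin{enumerate}[label=(\roman*)]
\item \emph{Bounds that are uniform in time.} Dubach and Reker \cite{DR} proved, under regularity assumptions, that an outlier is separated for $|t|<N^{-1/2-\alpha}$, and that the spectrum lies within $N^{-\alpha+\eps}$ of the circle for $|t|>N^{-1/2+\alpha}$. Their appendix indicates a resolvent bound for Haar matrices (CUE) which would double this exponent.
\item \emph{The critical window.} For $t\asymp N^{-1/2}$ the eigenvalues converge to the zeros of a Gaussian power series. This is due to Forrester and Ipsen \cite{FI} for the CUE, to Fares \cite{Fa} for independent eigenvalues, and to Li, Liu and Najnudel \cite{LLN} for the circular $\beta$-models of \cite{KN,KK}.
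\item \emph{Exact formulas for the CUE at a single time.} Fyodorov, Khoruzhenko and Prellberg \cite{FKP} computed the law of the smallest modulus in the critical window and found Poisson and Gumbel limits at its outer end. They also state a Gumbel law for fixed $t$.
\end{enumerate}
Here we determine the width of the annulus, with its constant, at all supercritical times at once and without integrability. We then describe its fluctuations.

\subsection*{Notation.}
We write $u_1,\dots,u_N$ for the eigenvalues of $U$, $\lambda_j(t)$ for those of $G(t)$, and $m$ for the uniform probability measure on $\partial\D$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $N\to\infty$. To a point $z\in\D$ we attach
\[
r=|z|,\qquad \eta=1-r^2,\qquad n=N\eta,\qquad \ell=\log(2/\eta),
\]
and we call $\eta$ its \emph{depth}. We set $L=L(t)=\log(Nt^2)$.

\subsection*{Assumptions and results.}

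\begin{assumption}[Weights]\label{A1}
In some orthonormal eigenbasis of $U$, the squared moduli of the coordinates of $v$ are independent of $(u_j)$ and follow the Dirichlet$(\ga,\dots,\ga)$ law, with $\ga>0$ fixed.
\end{assumption}

This holds with $\ga=1$ for any $U$ if $v$ is uniform and independent of $U$, and for unitarily invariant $U$ with any fixed $v$. It holds with $\ga=\beta/2$ for the Killip--Nenciu matrices \cite{KN}. \emph{We make this assumption throughout.} The other two concern only the spectrum of $U$. Put
\[
S(z)=\sum_j\frac z{u_j-z},\qquad
K_N(c)=\sup\Big\{\frac{|S(z)|}N\sqrt{\frac n\ell}\ :\ z\in\D,\ n\ge c\log N\Big\}.
\]

\begin{assumption}[Weak equidistribution]\label{A2}
The sequence $K_N(1)$ is tight.
\end{assumption}

\begin{assumption}[Strong equidistribution]\label{A3}
For each $c>0$, $K_N(c)\to0$ in probability.
\end{assumption}

Independent uniform eigenvalues satisfy the weak form. The roots of unity and all circular $\beta$-ensembles satisfy the strong form. We measure depths in the units
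\[
x_t(z)=\ga N\frac{t^2}{1-t^2}\,(1-|z|^2),\qquad X(t)=\max_jx_t(\lambda_j(t)).
\]

\begin{theorem}\label{T1}
Let $\tau_N\to\infty$ arbitrarily slowly.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{A2}, w.h.p., for all $|t|\le N^{-1/2}/\tau_N$, one eigenvalue has modulus less than $\tau_N^{-1/2}$ and all the others have modulus at least $\tau_N^{-1/4}$.
\item Under Assumption \ref{A2}, $\sup_{N^{-1/2}\le|t|<1}X(t)/\log(2Nt^2)$ is tight.
\item Under Assumption \ref{A3},
\[
\sup_{\tau_NN^{-1/2}\le|t|<1}\Big|\frac{X(t)}{\log(Nt^2)}-1\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Part (i) is a simple variant of the argument in \cite{DR}, included for completeness. Part (iii) is the main result. At $|t|=N^{-1/2+\alpha}$, $0<\alpha<\frac12$, it gives the width $(1+o(1))\alpha\ga^{-1}N^{-2\alpha}\log N$ in place of $N^{-\alpha+\eps}$. The Appendix shows that the hypotheses of \cite{DR} alone cannot give a better exponent than $\alpha$, and that (iii) can fail under Assumption \ref{A2}. At small times, the lower bound needs no condition on the spectrum.

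\begin{theorem}\label{T2}
Let $U=U_N$ be arbitrary unitary matrices, and let $t=t_N\to0$ with $Nt^2\to\infty$. For every $\eps>0$, w.h.p.\ $X(t)\ge(1-\eps)\log(Nt^2)$.
\end{theorem}

In the next two statements, $t=t_N$ satisfies $Nt^2\to\infty$ and $\limsup|t|<1$.

\begin{theorem}\label{T3}
Under Assumption \ref{A3} there is a centering $\cN\sim L$, which depends only on $t$, $\ga$ and the spectrum of $U$ and is defined by \eqref{Z}, such that the points $x_t(\lambda_j(t))-\cN$ converge to a Poisson process of intensity $e^{-x}dx$, and $\PP(X(t)-\cN\le x)\to\exp(-e^{-x})$.
\end{theorem}

\begin{theorem}\label{T4}
Let $(u_j)$ have density proportional to $\prod_{j<l}|u_j-u_l|^\beta$, with $\beta>0$. Then Assumption \ref{A3} holds, and one can take
\begin{equation}\label{centering}
\cN=\log(\ga Nt^2)-\log L-\frac{2\ga^2}\beta\log(1-t^2).
\end{equation}
Moreover, with $t_s=t\big(1+s\sqrt{(1-t^2)/L}\,\big)$, in the sense of finite-dimensional distributions,
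\[
\big(X(t_s)-\cN\big)_{s\in\R}\longrightarrow\Big(\max_i\big\{y_i-(s-s_i)^2\big\}\Big)_{s\in\R},
\]
where $(s_i,y_i)$ is a Poisson process of intensity $\pi^{-1/2}e^{-y}ds\,dy$.
\end{theorem}

For the CUE at a single time, \eqref{centering} agrees with \cite{FKP}, and we claim no novelty in that case. To our knowledge, the uniform asymptotics and the process limit are new even for the CUE. The limit is a classical max-stable process (see \cite{Ka}); a related dynamical limit for the Ginibre spectral radius appears in \cite{Gin}. We do not obtain the fluctuations as $|t|\to1$, nor Theorem \ref{T2} for $t$ of order one.

\subsection*{The method: an explicit change of weights.}
As in \cite{DR}, the spectrum is a level set of a resolvent entry. A deep eigenvalue is a local large deviation of the weights, and the cheapest deviation multiplies them by a Poisson kernel. This tilt gives the upper bound by Chernoff's inequality, the lower bound by independent trials on disjoint arcs, and the fluctuations by the Kac--Rice formula. Its cost is a local version of the rate function of Gamboa and Rouault \cite{GR}. Our use of Blaschke products for clusters of zeros is inspired by Peres and Vir\'ag \cite{PV}.

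\subsection*{Plan of the paper.}
Section \ref{S1} proves Theorems \ref{T1} and \ref{T2}, Section \ref{S2} proves Theorem \ref{T3}, and Section \ref{S3} treats the circular ensembles. The Appendix discusses the assumptions.

\section{Bounds on the trajectories}\label{S1}

In Sections \ref{S1} and \ref{S2} we condition on $(u_j)$. The spectrum is thus deterministic, with $K_N(1)\le C$ under Assumption \ref{A2} and $K_N(c)\to0$ under Assumption \ref{A3}. Estimates are proved along arbitrary sequences of parameters, and so are uniform. Constants may depend on a fixed bound $|t|\le t_0<1$ where one is imposed.

\subsection{Local coordinates and the optimal tilt}
Write the weights as $E_j/T$, with independent Gamma$(\ga,1)$ variables $E_j$ and $T=\sum E_j=\ga N+O_\PP(\sqrt N)$. Set
\[
F(z)=\frac1T\sum_jE_j\frac{u_j+z}{u_j-z},\qquad F_0(z)=1+\frac{2S(z)}N,\qquad \ka=\ka(t)=\frac{1+t}{1-t}.
\]
Since $\det(G(t)-z)=\frac{1-t}2(\ka-F(z))\det(U-z)$, the eigenvalues in $\D$ are the solutions of $F=\ka$, as in \cite[Lemma 2]{DR}.

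For $z\ne0$ let $b_z(\zeta)=\frac{\bar z}r\frac{z-\zeta}{1-\bar z\zeta}$ and $B(z,\varrho)=\{|b_z|<\varrho\}$. The point $b_z^{-1}(\om)$ has depth
\begin{equation}\label{depth}
\eta\,(1-|\om|^2)/|1-r\om|^2 .
\end{equation}
We use the following functions of $u\in\partial\D$, with an index $j$ for their values at $u_j$:
\[
w=\overline{b_z(u)},\qquad k=\frac\eta{1-z\bar u}=1-rw,\qquad h=k-\frac\eta{1-t}=k\,\frac{z\bar u-t}{1-t}.
\]
We have $|k|\le2$, $|h|\le C|k|$, $\sum|k_j|^2=n\Re F_0(z)$ and $dm(u)=\eta|k|^{-2}dm(w)$. The eigenvalues near $z$ correspond to the zeros of
\begin{align*}
f_z(\om):=\frac{\eta T}2\big(F(b_z^{-1}(\om))-\ka\big)
&=\sum_jE_j\Big(k_j\frac{1-r\om}{1-\om w_j}-\frac\eta{1-t}\Big)\\
&=\sum_jE_j\Big(h_j+|k_j|^2\frac{\om w_j}{1-\om w_j}\Big).
\end{align*}
We write $\|\cdot\|$ for the supremum over $|\om|\le\frac12$.

\begin{lemma}\label{Lsum}
Fix $p$ and $\varrho<1$. Let $z_1,\dots,z_p$ have depths comparable to $\eta\to0$, let $\Omega=\bigcup B(z_i,\varrho)$, and let $\Omega^*$ be its reflection in $\partial\D$. If $\psi$ is holomorphic and bounded by $M$ on the complement of $\Omega\cup\Omega^*$ in the Riemann sphere, then
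\[
\Big|\sum_j\psi(u_j)-N\int\psi\,dm\Big|\le CMn\Delta,\qquad\Delta:=N^{-1}\sup_\Omega|S| .
\]
\end{lemma}
\begin{proof}
Write $\psi(u)=\psi(\infty)+\frac1{2\pi i}\oint\frac{\psi(\zeta)}{u-\zeta}d\zeta$ along $\partial\Omega\cup\partial\Omega^*$, which has length $O(\eta)$. For the function $u\mapsto(u-\zeta)^{-1}$, the difference to be estimated equals $S(\zeta)/\zeta$ if $|\zeta|<1$ and $-\overline{S(1/\bar\zeta)}/\zeta$ if $|\zeta|>1$.
\end{proof}

We continue functions off the circle by $\bar w=1/w$, and take $\varrho$ close enough to $1$ for their singularities to be covered. Call $z=z_N$ \emph{flat} if $\eta\to0$ and $\Delta\to0$ for every $\varrho$. In that case the lemma, applied to $|k|^2$ times a power of $w$, gives
\begin{equation}\label{weak}
\frac1n\sum_j|k_j|^2\delta_{w_j}\longrightarrow m\quad\text{weakly.}
\end{equation}
Note also that $k$ and $h$ tend to $1-w$ uniformly. Under Assumption \ref{A3}, if $\eta\to0$ and $n\ge c\log N$, then $\Delta=o(\sqrt{\ell/n})$ and $z$ is flat.

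\begin{lemma}\label{Lnoise}
(a) Let $\psi_j$ be holomorphic on $|\om|<\frac34$ with $|\psi_j|\le M_j$. For $y\ge1$, the $L^y$ norm of $\|\sum(E_j-\ga)\psi_j\|$ is at most $C\big((y\sum M_j^2)^{1/2}+y\max M_j\big)$. The probability of exceeding $e$ times this bound is at most $e^{-y}$.

(b) Let $V_j\in\R^d$ satisfy $|V_j|\le C$ and $C^{-1}\le n^{-1}\sum V_jV_j^{\mathsf T}\le C$, with $n\to\infty$. Then $n^{-1/2}\sum(E_j-\ga)V_j$ has a continuous density, uniformly within $o(1)$ of the centered Gaussian density with the same covariance.
\end{lemma}
\begin{proof}
For fixed $\om$, (a) is Bernstein's inequality. The supremum is handled by Cauchy's formula on $|\om|=\frac23$ and Minkowski's inequality. In (b), the characteristic function has modulus $\prod(1+\langle s,V_j\rangle^2/n)^{-\ga/2}$. By concavity of the logarithm this is at most $(1+C|s|^2/n)^{-cn}$. Lindeberg's theorem, dominated convergence and Fourier inversion conclude.
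\end{proof}

A \emph{tilt} is a family of numbers $g_j>0$, and $\PP^g$ denotes the law of $(g_jE_j)$. Its relative entropy is $H(g)=\ga\sum_j(g_j-1-\log g_j)$. The entropy inequality states that, for any event $\mathcal A$,
\begin{equation}\label{entropy}
\log\PP(\mathcal A)\ge-\big(H(g)+\log2\big)/\PP^g(\mathcal A).
\end{equation}
For $\xi\in\C$ let $\Lambda(\xi)=-\sum_j\log(1-\Re(\bar\xi h_j))$, or $+\infty$ if some argument is not positive, and let $I(z)=-\inf\Lambda$. The tilt associated with $\xi$ is $g_j=(1-\Re(\bar\xi h_j))^{-1}$, and
\begin{equation}\label{RN}
d\PP/d\PP^g=\exp\big(\ga\Lambda(\xi)-\Re(\bar\xi f_z(0))\big).
\end{equation}
For $r>|t|$ define
\[
\xi^0=\frac{2t}{\ka(r^2-t^2)},\qquad a=z\,\frac{r^2+t}{r^2(1+t)},\qquad c_*=\frac{r^2-t^2}{r^2(1-t^2)} .
\]
Then $b_z(a)=-t/r$. Substituting $\Re h=\frac{r^2-t}{1-t}-r\Re w$, we find that the tilt associated with $\xi^0$ is
\begin{equation}\label{g0}
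g^0=\ka\,\frac{r^2-t^2}{|r+tw|^2}=c_*\Big|\frac{u-z}{u-a}\Big|^2 .
\end{equation}
Consequently
\begin{equation}\label{D}
\Lambda(\xi^0)=N\log c_*+D(z),\qquad D(z):=\sum_j\log\Big|\frac{u_j-z}{u_j-a}\Big|^2=2\Re\int_z^aS(\zeta)\frac{d\zeta}\zeta .
\end{equation}
Call $(t,z)$ \emph{admissible} if $|t|\le t_0$, $\eta\to0$ and $nt^2\asymp\ell$. This forces $n\ge c\log N$, so that $\Delta=o(|t|)$ under Assumption \ref{A3}.

\begin{lemma}\label{Ltilt}
Under Assumption \ref{A3}, the following hold for admissible $(t,z)$.
\begin{enumerate}[label=(\alph*)]
\item Both $-\ga\Lambda(\xi^0)$ and $H(g^0)$ equal $(1+o(1))x_t(z)$.
\item $\Lambda$ has a minimizer $\xi^1=\xi^0+O(\Delta)$, and $0\le I(z)+\Lambda(\xi^0)\le Cn\Delta^2$. The associated tilt $g^1$ satisfies $\E^{g^1}f_z(0)=0$.
\item For $g\in\{g^0,g^1\}$ we have $\|\E^gf_z-\Phi\|\le Cn\Delta$, where $\Phi(\om)=-\ga n\ka\,\dfrac{t\om}{r+t\om}$.
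\item Along a radius, $\partial_\eta I=(1+o(1))Nt^2/(1-t^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{g0}, $g^0/\ka$ is the Poisson kernel at $-t/r$ in the variable $w$. Hence
\[
\int g^0\frac h{|k|^2}\,dm(w)=0,\qquad\int g^0\frac{\om w}{1-\om w}\,dm(w)=-\ka\frac{t\om}{r+t\om},
\]
and Lemma \ref{Lsum} gives (c) for $g^0$. As $|a-z|\le C|t|\eta$, we have $D=O(n|t|\Delta)=o(nt^2)$. Together with $c_*=1-\eta t^2/(r^2(1-t^2))$ and $H(g^0)=\xi^0\Re\E^{g^0}f_z(0)-\ga\Lambda(\xi^0)$, this proves (a).

The gradient of the convex function $\Lambda$ at $\xi^0$ is $\sum g^0_jh_j=O(n\Delta)$. By \eqref{weak}, its Hessian is of order $n$ in all directions, on a neighborhood of $\xi^0$ of fixed size. This proves (b). It also gives $|g^1_j-g^0_j|\le C\Delta|k_j|$, and hence (c) for $g^1$.

Multiplying all the $h_j$ by a constant does not change $I$, so we may freeze the factor $\eta$ in $h$ when differentiating. The envelope theorem gives
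\[
\partial_rI=(\ga\eta)^{-1}\Re\big(\overline{\xi^1}\,\E^{g^1}f_z'(0)\big)=-(2+o(1))Nt^2/(1-t^2),
\]
which is (d).
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{Lcrude}
If $K_N(c)\le C$, then $\sup\{\sqrt{n/\ell}\,|F(z)-1|:n\ge c\log N\}$ is tight.
\end{lemma}
\begin{proof}
We have $\frac T2(F(\zeta)-1)=\ga S(\zeta)+\sum(E_j-\ga)\frac\zeta{u_j-\zeta}$. In the region considered, $\ell\le Cn$ and $\sum|k_j|^2\le Cn$. On $B(z,\frac34)$ we have $\eta|\zeta/(u_j-\zeta)|\le C|k_j|$. Cover the part of the region where $2^{-i}<\eta\le2^{1-i}$ by $O(2^i)$ disks $B(z,\frac12)$, and apply Lemma \ref{Lnoise}(a) with $y=Ai$. The total failure probability is $O(\sum_{i\ge1}2^ie^{-Ai})$, which is small for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i), (ii) and of the upper bound in (iii)]
By Lemma \ref{Lcrude}, $\sqrt N(F(z)-1)=\om_1z+O_\PP(|z|^2)$ uniformly on $|z|\le\frac12$, where $\om_1=2\sqrt NT^{-1}\sum E_j\bar u_j$. Since $\tr U^2=O(\sqrt N)$, Lemma \ref{Lnoise}(b) shows that $1/\om_1$ is tight. In (i) we have $\sqrt N(\ka-1)=O(1/\tau_N)$, so Rouch\'e's theorem on the two circles proves (i).

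Next put $P=\Re F$ and $\cJ(z)=\frac{\ga n}4(P+P^{-1}-2)$. This does not depend on $t$, and $\cJ(z)=x_t(z)$ whenever $z$ is an eigenvalue of $G(t)$. If $x_t(z)\ge1$, then $\min(\ell,\log N)\le L+C$, as one sees by separating $t^2\le\frac12$ from $t^2>\frac12$. It therefore suffices to prove
\begin{equation}\label{goal}
\cJ(z)\le M\min(\ell,\log N),
\end{equation}
with $M$ tight for (ii) and $M$ arbitrarily close to $1$ for (iii).

With $y=\frac{1-r}{1+r}$, Harnack's inequality says that $yP$ and $y/P$ are nondecreasing in $y$ along each radius. So if $n\le c\log N$, and $z'$ is the point of depth $c\log N/N$ on the radius through $z$, then
\begin{equation}\label{Harnack}
\cJ(z)\le(1+o(1))\big(\cJ(z')+\tfrac12\ga c\log N\big).
\end{equation}
When the supremum in Lemma \ref{Lcrude} is at most $A\ge1$, we have $P\ge\frac12$ and $\cJ\le\ga A^2\ell$ for $n\ge4A^2\log N$. With \eqref{Harnack}, this proves (ii).

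For (iii), part (ii) allows us to assume $\eta\le1/\tau_N$. Fix $\eps,\eps'>0$. Cover the region $\eps\log N/N\le\eta\le1/\tau_N$ by disks $B(z,\eps')$ centered in it, using $O(2^i)$ disks at depth $2^{-i}$. At a center $z$, let $\pm t$ be the two solutions of $x_t(z)=(1+\eps)\ell$. Both are admissible. If $\cJ(z)\ge(1+\eps)\ell$, then $\xi^0\Re f_z(0)\ge0$ for one of them. By \eqref{RN} and Lemma \ref{Ltilt}(a), this has probability at most $e^{-(1+\eps/2)\ell}$, and the sum of these bounds over the centers tends to $0$.

Thus w.h.p.\ $\cJ\le(1+\eps)\ell$ at all the centers, and in particular $P$ is bounded above and below there. By Lemma \ref{Lcrude} and Cauchy's estimate, $P$ varies by $O_\PP(\eps'\sqrt{\ell/n})$ on each disk, uniformly. Letting $\eps'\to0$, we get $\cJ\le(1+2\eps)\ell$ in the whole region w.h.p. Now \eqref{Harnack} gives \eqref{goal} with $M=1+O(\eps)$.
\end{proof}

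\subsection{Lower bounds}

\begin{lemma}\label{Lblock}
Let $|t|\le t_0$, $L\to\infty$ and $nt^2\asymp L$. Let $A$ be a set of uniformly flat points of depth $\eta$, of angular measure at least $1/L$. Suppose that each $z\in A$ carries a tilt $g$ with $|g_j-1|\le C|t||k_j|$ and $H(g)\le(1-\eps)L$. Then, with probability at least $1-e^{-L}$, some $z\in A$ satisfies $\|f_z-\E^gf_z\|=o(n|t|)$.
\end{lemma}
\begin{proof}
Since $1/\eta\asymp e^L/L$, we can choose $e^{L-o(L)}$ points of $A$ at mutual distances at least $3L\eta$. The sets $J_z=\{j:|u_j-z|\le L\eta\}$ are then disjoint. Off $J_z$ we have $|k_j|<1/L$, so $\sum_{j\notin J_z}|k_j|^2=o(n)$ by \eqref{weak}. Let $f_z^J$ be $f_z$ with $E_j$ replaced by $\ga$ off $J_z$. By Lemma \ref{Lnoise}(a) with $y=3L$, outside an event of probability $e^{-3L/2}$ all the chosen points satisfy $\|f_z-f_z^J\|=o(\sqrt{nL})=o(n|t|)$.

Under $\PP^g$, the function $f_z^J$ has mean $\E^gf_z+o(n|t|)$ and fluctuations of order $\sqrt n=o(n|t|)$. By \eqref{entropy}, the event $\|f^J_z-\E^gf_z\|=o(n|t|)$ therefore has $\PP$-probability at least $e^{-(1-\eps+o(1))L}$. These events are independent, so they all fail with probability at most $\exp(-e^{\eps L/2})$.
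\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T1}(iii)]
\emph{Step 1: $|t|\le t_0$.} Take $\eps$ small in terms of $t_0$. Given $t$, apply Lemma \ref{Lblock} to the circle $x_t(z)=(1-\eps/2)L$ and the tilt $g^0$. By Lemma \ref{Ltilt}, with probability at least $1-e^{-L}$ there is a point $z$ on this circle with $\|f_z-\Phi\|=o(n|t|)$. The eigenvalues at another time $t'$ solve
\begin{equation}\label{othertime}
f_z(\om)=\tfrac12\eta T\,(\ka(t')-\ka(t)).
\end{equation}
If $T\le2\ga N$ and $|t'-t|\le\eps^2|t|$, Rouch\'e's theorem gives a solution with $|\om|<\eps$. By \eqref{depth}, $X(t')\ge(1-C\eps)L(t')$. Now let $|t|$ run through a geometric grid of ratio $1+\eps^2$. The failure probabilities $1/(Nt^2)$ add up to $O(\eps^{-2}\tau_N^{-2})\to0$.

\emph{Step 2: reduction for $t$ near $\pm1$.} In the rest of this proof $L=\log N$, $\eps$ is small, $\mu=(1-\eps)L/(\ga N)$ and $y_0=\eps\mu$. Given $u_0\in\partial\D$, use the coordinate $s=\frac{u_0-z}{u_0+z}$, which ranges over the right half-plane. The depth is $4\Re s/|1+s|^2$. If $u_j$ has coordinate $ip_j$, then
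\[
F(s)=\frac1T\sum_jE_j\frac{1-isp_j}{s-ip_j},\qquad
\Re F_0(y)=\frac1N\sum_j\frac{y(1+p_j^2)}{p_j^2+y^2}\quad(y>0).
\]
We claim that for each sign, w.h.p.\ there is a $u_0$ such that
\begin{equation}\label{atom}
F(s)^{\pm1}=\frac{\mu'}s+\widetilde F(s),\qquad(1-o(1))\mu\le\mu'\le3\mu,\quad\Re\widetilde F\ge0,\quad|\widetilde F(y_0)|\le2 .
\end{equation}
Granting this, let $K=\ka^{\pm1}\ge3/\eps$ and $y=\mu'/K\le y_0$. On $|s-y|\le y/2$, the Schwarz--Pick lemma gives $|\widetilde F|\le Cy_0/y\le C'\eps K$. By Rouch\'e's theorem, $F^{\pm1}=K$ has a solution $s=y(1+O(\eps))$. As $t^2/(1-t^2)=(K-1)^2/(4K)$, we get $X(t)\ge(1-C\eps)L$ for all these times. Step 1 covers the remaining ones.

\emph{Step 3: the sign $+$.} The number of $j$ with $E_j\ge(1-\eps)L$ is binomial with mean $N^{\eps+o(1)}$, and $\max E_j\le2L$ w.h.p. For $u_0=u_j$, the sum $(\ga N)^{-1}\sum_{l\ne j}E_l\frac{1-iy_0p_l}{y_0-ip_l}$ is independent of $E_j$. It has mean $1+o(1)$ and variance $O(1/L)$. By Markov's inequality, w.h.p.\ it is within $\frac12$ of $1$ for at least one such $j$. This gives \eqref{atom} with $\mu'=E_j/T$.

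\emph{Step 4: the sign $-$.} Here we must create a zero of $F$ on the circle with a small derivative. Cut $\partial\D$ into $\lfloor N/L^{10}\rfloor$ equal arcs. By \eqref{weak}, the index set $J$ of each arc has $(1+o(1))L^{10}$ elements. For $u_0$ in the arc, use the tilt $g_j=p_j^2/(p_j^2+\mu^2)$ on $J$, and $g_j=1$ off $J$. Since
\[
\int_\R\Big(\log\frac{p^2+\mu^2}{p^2}-\frac{\mu^2}{p^2+\mu^2}\Big)\frac{dp}\pi=\mu ,
\]
the average of $H(g)$ over $u_0$ in the arc is at most $(1-\eps+o(1))L$. By Markov's inequality, a proportion at least $\eps/3$ of these points satisfy $H(g)\le(1-\eps/2)L$. Fix one of them that is at distance at least $d=L^9/N$ from the ends of the arc and at least $1/(NL)$ from all the $u_j$. These two conditions exclude only a proportion $O(1/L)$.

Consider the vector
\[
Y=\frac T{\ga N}\big(-iF(0),\ \mu F'(0),\ F(y_0)\big)
=\frac1{\ga N}\sum_jE_j\Big(\frac1{p_j},\ \mu\frac{1+p_j^2}{p_j^2},\ \frac{1-iy_0p_j}{y_0-ip_j}\Big),
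\]
and let $Y^J$ be $Y$ with $E_j$ replaced by $\ga$ off $J$. Off $J$ the coefficients are at most $CN^{-1}((1+p_j^2)/(p_j^2+d^2))^{1/2}$. Their maximum and the sum of their squares are thus $O(L^{-9})$. By Lemma \ref{Lnoise}(a), w.h.p.\ $|Y-Y^J|\le CL^{-4}$ for all the arcs.

If all the weights were multiplied by $p_j^2/(p_j^2+\mu^2)$, the first two coordinates of $Y$ would have means $\Im F_0(\mu)/(1-\mu^2)\to0$ and $\Re F_0(\mu)\to1$. By Lemma \ref{Lsum}, the third would have mean $y_0/(y_0+\mu)+o(1)$. Restricting the tilt to $J$ changes these means by $O(\mu^2/d^2)$. The tilted coefficients are at most $CN^{-1}((1+p_j^2)/(p_j^2+\mu^2))^{1/2}$, so the variances are $O(1/L)$. Hence, with $\PP^g$-probability tending to $1$,
\begin{equation}\label{Y}
Y^J=\big(0,1,\eps/(1+\eps)\big)+o(1).
\end{equation}

By \eqref{weak}, there are indices $j_\pm\in J$ with $\pm p_{j_\pm}\in[\mu,2\mu]$. Their coefficients in $Y$ are $O(1/L)$, and in the first coordinate they are of order $1/L$ with opposite signs. So \eqref{Y} still holds with $E_{j_\pm}$ set to zero, and by \eqref{entropy} this event has $\PP$-probability at least $e^{-(1-\eps/2+o(1))L}$. Given the other variables, we can then ensure $|Y_1^J|\le L^{-3}$ by confining $E_{j_+}$ to an interval of length $1$ and $E_{j_-}$ to an interval of length $cL^{-2}$, both inside $[1,o(L)]$. This has conditional probability $e^{-o(L)}$ and preserves \eqref{Y}. The arcs are independent, so w.h.p.\ one of them has
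\[
|F(0)|\le CL^{-3},\qquad F'(0)\sim1/\mu,\qquad1/F(y_0)=1+1/\eps+o(1).
\]

For real $p=o(1/(NL))$, the value $F(ip)$ is purely imaginary and
\[
F'(ip)=\frac1T\sum_jE_j\frac{1+p_j^2}{(p_j-p)^2}\sim F'(0).
\]
So $F$ has a zero $ip$ with $|p|\le C/(NL^2)$. Moving $u_0$ to this zero changes $F(y_0)$ by $o(1)$. The Herglotz measure of $1/F$ has an atom of mass $\mu'\sim\mu$ there, and $\widetilde F(y_0)=1+1/\eps-\mu'/y_0+o(1)\to1$. This proves \eqref{atom}.
\end{proof}

\subsection{Arbitrary spectra}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eps$ be small. Define $\eta$ by $\ga nt^2=(1-3\eps)L$, and let $A$ be the set of points of depth $\eta$ where $|F_0(z)-\ka|\le2(1+\eps)|t|$. It suffices to find an eigenvalue of depth at least $(1-C\eps)\eta$. By passing to subsequences, we may assume that one of the following three cases holds for all $N$.

\emph{Case 1: $A$ has angular measure at most $1/L$.} Any linear combination $Y$ of the $E_j$ with $\E|Y|^2=1$ satisfies $\PP(|Y|\le s)\le Cs^c$. Indeed, we may suppose $Y$ real. If its variance is at most $s$, Chebyshev's inequality applies. Otherwise $|\E e^{iyY}|\le(1+y^2s/\ga)^{-\ga/2}$, and Esseen's concentration inequality applies. In particular, $\log^-|Y|$ has a bounded second moment.

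Now $f_z(0)$ has mean $\frac{\ga n}2(F_0(z)-\ka)$ and variance of order $n\Re F_0(z)$. Off $A$, the variance divided by the squared modulus of the mean is $O(1/L)$. On $A$, the variance is of order $n\asymp(nt)^2/L$. Therefore
\[
\E\log^-\frac{|f_z(0)|}{(1+\eps)\ga n|t|}
\]
is $o(1)$ off $A$ and $O(\log L)$ on $A$. Integrating over the angle, we find that w.h.p.\ the average of $\log|F-\ka|$ on our circle is at least $\log((2+\eps)|t|)$. This exceeds $\log|F(0)-\ka|=\log(2|t|/(1-t))$. By Jensen's formula there is an eigenvalue inside the circle.

\emph{Case 2: the points of $A$ are not uniformly flat.} By Montel's theorem, for suitable $z\in A$ the functions $F_0\circ b_z^{-1}$ have a nonconstant subsequential limit, equal to $1$ at the origin. By Lemma \ref{Lnoise}(a), $F\circ b_z^{-1}$ has the same limit in probability on $|\om|\le\frac12$. As $\ka\to1$, Hurwitz's theorem gives an eigenvalue in $B(z,\eps)$.

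\emph{Case 3: $A$ is uniformly flat and has measure greater than $1/L$.} For $q(\om)=q_0+q_1\om$ with bounded coefficients, take $g_j=1+2t\Re(\bar k_jq(\bar w_j))$. From \eqref{weak} and $k/\bar k\to-w$ for $w\neq1$, we get
\[
\E^gf_z-\E f_z=\ga nt\big((1-\om)q(\om)+o(1)\big),\qquad H(g)=\ga nt^2\big(|q_0|^2+|q_1|^2+o(1)\big).
\]
Let $\phi=\E f_z/(\ga nt(1-\om))$, so that $|\phi(0)|\le1+\eps$. Consider the three polynomials
\[
-\phi(0),\qquad-\phi(0)+\eps/4,\qquad-\phi(0)+\eps\om/4 .
\]
Each gives $H(g)\le(1-\eps/3)L$. We claim that there is $\eps_1>0$, depending only on $\eps$, such that for one of the three, every holomorphic function within $\eps_1$ of $\phi+q$ on $|\om|<\eps$ has a zero in this disk. Lemma \ref{Lblock}, applied with this choice at each $z\in A$, then finishes the proof.

If the claim failed, there would be sequences of zero-free functions $\phi_1,\phi_2,\phi_3$ on the disk with $\phi_1(0)\to0$, $\phi_2-\phi_1\to\eps/4$ and $\phi_3-\phi_1\to\eps\om/4$ uniformly. The function $\phi_1/(\phi_1-\phi_2)$ omits $0$ and $1$, and tends to $0$ at the origin. By the theorems of Montel and Hurwitz, it tends to $0$ locally uniformly. Thus $\phi_3\to\eps\om/4$, which contradicts Hurwitz's theorem.
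\end{proof}

\section{Fluctuations of the innermost eigenvalues}\label{S2}

We work in the setting of Theorem \ref{T3}. For $x\in[L/2,2L]$, the points of the circle $x_t(z)=x$ are admissible and have depth $\eta=e^{-L+o(L)}$. Define
\begin{equation}\label{Z}
Z(x)=\frac{1-t^2}\eta\int e^{-\ga I(ru)}\,dm(u),\qquad\text{and $\cN$ by}\quad Z(\cN)=1 .
\end{equation}
By Lemma \ref{Ltilt}, $\log Z=L-x+o(L)$ and $(\log Z)'=-1+o(1)$. So $\cN$ is well defined for large $N$, $\cN\sim L$, and $Z(\cN+x)\to e^{-x}$. To an eigenvalue $z$ in this region we attach the mark
\[
\sigma(z)=\frac{\sqrt2\,\Re\big(f_z'(0)-\E^{g^1}f_z'(0)\big)}{(1+t)^2\sqrt{\ga n}} ,
\]
where the expectation is computed at fixed $z$. The following statement contains Theorem \ref{T3}.

\begin{proposition}\label{Ppoisson}
For each $K$, the pairs $(x_t(\lambda_j)-\cN,\sigma(\lambda_j))$ converge on $[-K,\infty]\times\R$ to a Poisson process of intensity $e^{-x}dx\otimes\mathcal N(0,1)$. The corresponding eigenvalues $z$ are w.h.p.\ at mutual distances at least $\sqrt\eta$, and satisfy $\|f_z-\E^{g^1}f_z\|=O_\PP(\sqrt n)$.
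\end{proposition}

\begin{proof}
For distinct $z_1,\dots,z_p$, write $\bff=(f_{z_i}(0))_{i\le p}$. This is a linear function of $(E_j)$, and Step 3 shows that it is onto $\C^p$. By the Kac--Rice formula (see \cite{AW}), which here is just the coarea formula, the expected sum of a functional $Y\ge0$ over ordered $p$-tuples of distinct eigenvalues is
\begin{equation}\label{KR}
\int\E\Big[Y\prod_i|f_{z_i}'(0)|^2\,\delta_0(\bff)\Big]\prod_i\frac{d^2z_i}{\eta_i^2}.
\end{equation}
Here $\delta_0(\bff)$ means integration over the subspace $\bff=0$, with the coarea normalization. Multiple zeros have probability zero by Sard's theorem.

We shall use the following bound. Let $\mathbf X=\sum E_jV_j\in\C^p$, with $V_j$ as in Lemma \ref{Lnoise}(b), and let $g$ be bounded above and below. Then for $q\ge0$,
\begin{equation}\label{split}
\E^g\big[\|f_{z_i}-\E^gf_{z_i}\|^q\,\delta_0(\mathbf X)\big]\le C_q\,n^{q/2-p}.
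\end{equation}
To see this, split each $E_j$ into two independent Gamma$(\ga/2,1)$ variables. Bound the moment of one half of $f_{z_i}$ by Lemma \ref{Lnoise}(a), and the density of the other half of $\mathbf X$ by Lemma \ref{Lnoise}(b). The same splitting writes the densities defined by integration over subspaces as convolutions, so they are the continuous versions.

\emph{Step 1: one point.} By \eqref{RN}, we may replace $\E$ in \eqref{KR} by $e^{-\ga I(z)}\E^{g^1}$. By \eqref{weak}, the vector $(\Re f_z(0),\Im f_z(0),\Re f_z'(0))$ has tilted covariance $\ga n(\Sigma+o(1))$. With $w=e^{i\phi}$ and $g_\infty=(1+t)^2/|1+tw|^2$, the matrix $\Sigma$ is the Gram matrix of
\[
1-\cos\phi,\quad-\sin\phi,\quad|1-w|^2\cos\phi\qquad\text{in }L^2\big(g_\infty^2|1-w|^{-2}dm\big).
\]
The identity $\int g_\infty^2w^l\,dm=\ka^2(-t)^l\big(l+\frac{1+t^2}{1-t^2}\big)$, for $l\ge0$, gives $\Sigma_{12}=\Sigma_{23}=0$ and
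\[
\Sigma_{11}=\tfrac12\ka^3,\quad\Sigma_{22}=\tfrac12\ka,\quad\Sigma_{13}=-\tfrac12\ka^3(1+2t-t^2),\quad\Sigma_{33}=\ka^3(1+t+t^2-t^3).
\]
In particular, $\Sigma_{33}-\Sigma_{13}^2/\Sigma_{11}=(1+t)^4/2$.

By Lemma \ref{Lnoise}(b), the tilted density of $f_z(0)$ at zero is $(1+o(1))/(\pi\ga n\ka^2)$, and given $f_z(0)=0$ the mark is asymptotically standard normal. By Lemma \ref{Ltilt}(c) and \eqref{split}, the factor $|f_z'(0)|^2$ can be replaced by $(1+o(1))(\ga n\ka t)^2$. The intensity of eigenvalues is therefore
\begin{equation}\label{intensity}
(1+o(1))\frac{\ga nt^2}{\pi\eta^2}e^{-\ga I(z)}d^2z=(1+o(1))\frac{1-t^2}\eta e^{-\ga I(z)}\,dx\,dm .
\end{equation}
So the expected number with $\cN+K\le x\le2L$ is $O(e^{-K/2})$ for $K>0$, while w.h.p.\ there is none beyond $2L$ by Theorem \ref{T1}. From now on, all points lie in a window $|x-\cN|\le K$. The last assertion of the proposition follows from \eqref{KR} and \eqref{split}.

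\emph{Step 2: points at mutual distances at least $\sqrt\eta$.} Superscripts will refer to the points $z_i$. If $|u-z|\ge\sqrt\eta/2$, then $|k|^2$ is at most $C\eta^{3/2}$ times the Poisson kernel at the point of depth $\sqrt\eta$ on the same radius. Such eigenvalues $u_j$ thus contribute $O(n\sqrt\eta)$ to $\sum|k_j|^2$. By Cauchy--Schwarz,
\[
\sum_j|k^{(i)}_jk^{(l)}_j|\le Cn\eta^{1/4}\qquad(i\ne l).
\]
Use the tilt $1/g_j=1-\sum_i\Re(\overline{\xi^1_i}\,h_j^{(i)})$. It is bounded above and below, because for each $j$ at most one of the $|k^{(i)}_j|$ exceeds $C\sqrt\eta$. On $\{\bff=0\}$, the density $d\PP/d\PP^g$ equals
\[
\prod_jg_j^\ga=\exp\Big(-\ga\sum_iI(z_i)+O(nt^2\eta^{1/4})\Big),
\]
and the error tends to $0$. The tilted mean of each $f_{z_i}$ differs from that of Step 1 by $O(n|t|\eta^{1/4})=o(\sqrt n)$. The covariance is block diagonal up to $o(n)$, with the blocks found in Step 1. Repeating that step, we see that the marked $p$-point intensity is asymptotic to the product of the one-point intensities.

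\emph{Step 3: arbitrary points.} Let $e_i=k^{(i)}\prod_{l<i}w^{(l)}$ be the Takenaka--Malmquist basis of the span of the $k^{(i)}$. It satisfies $\int e_i\bar e_l\,dm=\eta_i\mathbf 1_{i=l}$, $\int e_i\,dm=O(\eta)$ and $\int e_ie_l\,dm=O(\eta^2)$. Put
\[
V_j=\Big(e_i(u_j)-\frac1{1-t}\int e_i\,dm\Big)_{i\le p},\qquad\mathbf X=\sum_jE_jV_j .
\]
By Lemma \ref{Lsum}, the $V_j$ satisfy the hypotheses of Lemma \ref{Lnoise}(b), however close the points are. We have $\bff=M\mathbf X$ with $M$ triangular. Cauchy's formula gives $|M_{ii}|=\eta_i^{-1}|\int k^{(i)}\bar e_i\,dm|=\prod_{l<i}|b_{z_l}(z_i)|$. Also $\delta_0(\bff)=|\det M|^{-2}\delta_0(\mathbf X)$. On $\{\bff=0\}$, the Schwarz lemma gives
\[
|f_{z_i}'(0)|\le C\|f_{z_i}\|\prod_{l\ne i}|b_{z_i}(z_l)| ,
\]
which more than compensates for the determinant.

Set $R=\prod r_i$ and $W=\prod w^{(i)}$. The function $1-RW=\sum_ie_i\prod_{l<i}r_l$ lies in the span and has mean $1-R^2$. Hence $\sum_jE_j(1-RW_j-\frac{1-R^2}{1-t})=0$ on $\{\bff=0\}$. As in \eqref{RN} and \eqref{g0}, the tilt $g=\ka(R^2-t^2)/|R+tW|^2$ therefore has $d\PP/d\PP^g=\prod g_j^\ga$ on this subspace. The function $\log\frac{1+tW/R}{1+t}$ is $O(|t|)$ and has mean zero, so Lemma \ref{Lsum} yields
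\[
\ga\sum_j\log g_j=\ga N\log\frac{R^2-t^2}{R^2(1-t^2)}+O(n|t|\Delta)=-pL+o(L).
\]
Moreover $|g-1|\le C|t|\sum_i|k^{(i)}|$, so $\|\E^gf_{z_i}\|\le Cn|t|$. By \eqref{split}, the $p$-point intensity is at most
\[
C\eta^{-2p}(nt^2)^pe^{-pL+o(L)}=\eta^{-p}e^{o(L)}.
\]
The product of the one-point intensities obeys the same bound. The tuples in the window that are not covered by Step 2 have volume $O(\eta^{p+1/2})$, so they contribute $e^{-L/2+o(L)}$.

All the factorial moments thus converge to those of the Poisson process. The case $p=2$ of the last estimate gives the separation.
\end{proof}

\section{The case of circular \texorpdfstring{$\beta$}{beta}-ensembles}\label{S3}

In this section the spectrum is random, as in Theorem \ref{T4}.

\subsection{Equidistribution and centering}
Write $u_j=e^{i\theta_j}$ and $\varphi_j=z/(u_j-z)$, so that $\partial_{\theta_j}\varphi_j=-i\varphi_j(1+\varphi_j)$. We have
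\[
\sum_{j\ne l}\varphi_j\cot\frac{\theta_j-\theta_l}2=-i\sum_{j\ne l}(1+\varphi_j)\varphi_l .
\]
Integration by parts therefore gives, for smooth $\Psi$, the loop equation
\begin{equation}\label{loop}
\E\Big[\Big(\tfrac\beta2(N+S)S+(1-\tfrac\beta2)zS'\Big)\Psi\Big]=-i\,\E\sum_j\varphi_j\,\partial_{\theta_j}\Psi .
\end{equation}
The next two proofs adapt the methods of Bourgade, Mody and Pain \cite{BMP} and of Johansson \cite{Jo}, respectively. See Lambert \cite{La} for mesoscopic central limit theorems in this ensemble.

\begin{lemma}\label{Lrigid}
For all $N$, $z\in\D$ and $q\ge1$, the $L^q$ norm of $\eta S(z)$ is at most $C\sqrt q$.
\end{lemma}
\begin{proof}
Let $Q=N+\Re S\ge N/2$, which has mean $N$, and let $Y=\eta|S|$. We have $|\varphi_j|\le2/\eta$ and
\[
\sum_j|\varphi_j(1+\varphi_j)|\le\sum_j|u_j-z|^{-2}\le2Q/\eta .
\]
For an integer $q\ge1$, take $\Psi=\bar S|S|^{2q-2}$ in \eqref{loop} and keep the real part:
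\[
\tfrac\beta2\,\E\,QY^{2q}\le|2-\beta|\,\E\,QY^{2q-1}+8q\,\E\,QY^{2q-2}.
\]
By H\"older's inequality, the $L^{2q}$ norm of $Y$ under the probability measure $Q\,d\PP/N$ is at most $C\sqrt q$. It remains to use $Q/N\ge\frac12$.
\end{proof}

By Cauchy's formula, the same bound holds for $n\Delta$ and $\eta^2S'$. It also holds for $D$, by \eqref{D}. The covering used in Lemma \ref{Lcrude} shows that $\sup_z\eta|S|/\sqrt\ell$ is tight. Hence $K_N(c)=O_\PP((\log N)^{-1/2})$, which proves Assumption \ref{A3}.

\begin{lemma}\label{Llaplace}
Let $p\in\{1,2\}$, and let $z_1,\dots,z_p$ be admissible points of equal depth with fixed distinct arguments. For each $s\in\R$,
\[
\E\exp\Big(s\sum_iD(z_i)\Big)=(1-t^2)^{-2ps^2/\beta}+o(1).
\]
\end{lemma}
\begin{proof}
Write $\mathcal L=\sum_iD(z_i)=\sum_j\psi(\theta_j)$. The Fourier coefficients of $\psi$ are $\hat\psi_l=\sum_i(\bar a_i^l-\bar z_i^l)/l$ for $l\ge1$. For $z$ on a segment $[z_i,a_i]$, apply \eqref{loop} with $\Psi=e^{s\mathcal L}$, and multiply by $\eta/N$. By Lemma \ref{Lrigid}, $\Psi$ has bounded moments, and the terms containing $S^2$ and $S'$ contribute $O(1/n)$. Lemma \ref{Lsum}, applied to $\eta^2\varphi\psi'$, replaces the sum on the right by an integral, with the same error. We obtain
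\[
\E[\eta S(z)\Psi]=\frac{2s}\beta\,\eta\sum_{l\ge1}l\hat\psi_lz^l\;\E\Psi+O(1/n).
\]
Integrating as in \eqref{D} gives
\[
\partial_s\E\Psi=\frac{4s}\beta\sum_{l\ge1}l|\hat\psi_l|^2\,\E\Psi+O(1/n).
\]
In this sum, each point contributes
\[
\log\frac{(1-r|a|)^2}{(1-r^2)(1-|a|^2)}=\log\frac{r^2}{r^2-t^2},
\]
and the cross terms tend to $0$ because the arguments are distinct. Solving the differential equation proves the lemma.
\end{proof}

By Lemma \ref{Llaplace} and dominated convergence in the second moment,
\[
\int e^{\ga D(ru)}dm(u)=(1-t^2)^{-2\ga^2/\beta}+o_\PP(1).
\]
By Lemma \ref{Ltilt}(b), w.h.p.\ $|c_*^{-\ga N}e^{-\ga I}-e^{\ga D}|\le Ce^{\ga D}(n\Delta)^2/n$ on the whole circle, and the right side has mean $O(1/n)$. Since $c_*^{\ga N}=e^{-x+o(1)}$, for deterministic $x\in[L/2,2L]$ we get
\[
Z(x)=(1+o_\PP(1))\,\frac{\ga Nt^2}x\,e^{-x}(1-t^2)^{-2\ga^2/\beta}.
\]
As $(\log Z)'=-1+o(1)$, the centerings \eqref{Z} and \eqref{centering} differ by $o_\PP(1)$.

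\subsection{Evolution in time}

\begin{proof}[End of the proof of Theorem \ref{T4}]
Consider the eigenvalues $z$ of $G(t)$ with $|x_t(z)-\cN|\le K$. By \eqref{intensity}, the conditionally expected number of them with $n\Delta>n^{1/4}$ is at most
\[
C\iint e^{\ga D}\mathbf 1_{n\Delta>n^{1/4}}\,dx\,dm ,
\]
which tends to $0$ in mean. By Lemma \ref{Ltilt}(c) and Proposition \ref{Ppoisson}, each of these eigenvalues therefore has $f_z=\Phi+\sqrt n\,\Xi$, with
\[
\Xi(0)=0,\qquad\|\Xi\|=O_\PP(1),\qquad\Re\Xi'(0)=\sqrt{\ga/2}\,(1+t)^2\sigma(z)+o_\PP(1).
\]
For $t'=t_s$, equation \eqref{othertime} becomes
\[
\frac\om{r+t\om}-\frac{\Xi(\om)}{\ga\sqrt n\,\ka t}=\frac T{\ga N}\,\frac{\om_0}{1+t\om_0},\qquad
\om_0:=\frac{t-t'}{t(1-tt')}\sim-\frac s{\sqrt{L(1-t^2)}} .
\]
Since $\ga nt^2\sim(1-t^2)L$, Rouch\'e's theorem gives a solution
\[
\om=\om_0+\frac{\om_0\,\Xi'(0)}{\ga\sqrt n\,\ka t}+o_\PP(1/L).
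\]
We insert it in \eqref{depth} and use the identity
\[
\frac{t'^2(1-t^2)}{t^2(1-t'^2)}\,\frac{1+\om_0}{1-\om_0}=1-\frac{(t'-t)^2}{t^2(1-t'^2)} .
\]
The corresponding eigenvalue $z_s$ of $G(t_s)$ then satisfies
\[
x_{t_s}(z_s)=x_t(z)-\operatorname{sgn}(t)\sqrt2\,s\,\sigma(z)-s^2+o_\PP(1).
\]
Distinct points $z$ give distinct points $z_s$, by the separation in Proposition \ref{Ppoisson}.

It remains to see that no other eigenvalue matters at time $t_s$. Let $(x_i,\sigma_i)$ be the limiting Poisson process, whose marks are symmetric. As $\E e^{\sqrt2s\sigma-s^2}=1$, the points $x_i+\sqrt2s\sigma_i-s^2$ again form a Poisson process of intensity $e^{-x}dx$. Fix a level $y$. The number of points $z_s$ above $\cN+y$ is thus asymptotically Poisson, with a mean that tends to $e^{-y}$ as $K\to\infty$.

The centering \eqref{centering} changes by $o(1)$ between $t$ and $t_s$. By Theorem \ref{T3} at time $t_s$, the total number of eigenvalues above this level is asymptotically Poisson with mean $e^{-y}$. This count dominates the previous one, so the two are equal with probability tending to $1$ as $N\to\infty$ and then $K\to\infty$. Hence $X(t_s)-\cN$ converges to $\max_i(x_i+\sqrt2s\sigma_i-s^2)$, jointly for finitely many $s$. The change of variables $s_i=\sigma_i/\sqrt2$, $y_i=x_i+s_i^2$ gives the stated form.
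\end{proof}

\section*{Appendix: the role of the assumptions}

If the $u_j$ are independent and uniform, then $\eta S(z)=\sum(k_j-\eta)$ is a sum of bounded independent centered variables, of total variance at most $n$. Bernstein's inequality and the covering in Lemma \ref{Lcrude} give Assumption \ref{A2}. The bound of order $N^{-2\alpha}\log N$ on the width thus requires no level repulsion, and by Theorem \ref{T2} this order is exact.

Next, let the spectrum consist of the $(N-q)$-th roots of unity and $q$ further copies of $1$. Then
\[
S(z)=\frac{(N-q)z^{N-q}}{1-z^{N-q}}+\frac{qz}{1-z}=O\Big(\frac{q+1}\eta\Big).
\]
For $q=o(\log N)$, Assumption \ref{A3} holds. For $q=\lfloor K\log N\rfloor$, Assumption \ref{A2} holds. But first-order perturbation theory shows that $\lim_{t\uparrow1}X(t)$ is $\ga N$ times the largest atom of the spectral measure of $v$, which is at least $(\ga K-o_\PP(1))\log N$. So Theorem \ref{T1}(iii) fails when $\ga K>1$.

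Finally, take $q=\lfloor\sqrt N\rfloor$. The hypotheses of the main theorem of \cite{DR} are the bound
\[
\Big|v^*\frac{(zU^*)^2}{1-zU^*}v\Big|\le\frac{N^\eps|z|^2}{\sqrt N(1-|z|)}
\]
at polynomial distances from the circle, with overwhelming probability, and $N^{-\eps}<\sqrt N|v^*U^*v|<N^\eps$ w.h.p. Both follow here from the formula for $S$ and Lemma \ref{Lnoise}. For $t=N^{-1/2+\alpha}$ with $0<\alpha<\frac12$, the same lemma gives
\[
F(z)=1+\frac2{\sqrt N(1-z)}+o_\PP(t)\qquad\text{on }B(1-N^{-\alpha},\tfrac12).
\]
By Rouch\'e's theorem, there is an eigenvalue at distance $(1+o_\PP(1))N^{-\alpha}$ from the circle. Any improvement of the exponent in \cite{DR} therefore needs an additional hypothesis, such as Assumption \ref{A2}.

\end{document}
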